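\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cE}{{\cal E}}
\newcommand{\bS}{{\bf S}}

\title{\large\bf Graded boundary transfer matrices and integrable Kondo impurities\\ in the $t$-$J$ model with variable range exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kondo impurities of arbitrary spin are coupled to an open $t$-$J$ chain whose hopping, exchange and Kondo interactions extend over the whole chain and are given by elliptic functions. Integrability is established for the supersymmetric and the $su(3)$ couplings, and for up to four impurities, by means of a graded boundary transfer matrix whose inhomogeneities are Dunkl--Cherednik operators. When the range of the interaction is sent to zero, the Hamiltonian and the transfer matrix are shown to become those of Zhou, Ge, Links and Gould, for all impurity spins and all admissible real values of their coupling parameters.
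\end{abstract}

\section{Introduction}

A local moment in a free electron gas \cite{Kondo} is one of the few strong coupling problems with an exact solution \cite{AFL}. In one dimension the interactions within the host cannot be ignored, and they change the scaling of the Kondo temperature and the possible fixed points \cite{LTFN}. This has motivated a search for integrable models in which both the host interaction and the Kondo exchange are present. For the open $t$-$J$ chain such models were found by the coordinate Bethe ansatz \cite{WDHP}. Zhou, Ge, Links and Gould \cite{ZGLG}, extending \cite{ZG}, derived them from non-c-number solutions of the graded reflection equation. Their impurities have arbitrary spins $s_a,s_b$ and carry one free coupling each, $c_a$ and $c_b$. These solutions were later explained by projection \cite{FS} and carried over to other impurities and hosts \cite{later}. In all these models the impurity is coupled only to the end of a nearest-neighbour chain.

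The host itself remains integrable under a much larger deformation. Inozemtsev's elliptic chain \cite{Ino90} and its $t$-$J$ version \cite{BBCFG} interpolate between nearest-neighbour and inverse square \cite{KY} exchange. Chalykh \cite{Ch24} constructed commuting charges for the closed elliptic chain by freezing \cite{Pol} a system built from elliptic Dunkl operators \cite{BFV,EM,EFMV,Ch19}, and he remarked that the method extends to type $BC$. Open elliptic chains with c-number boundary terms are studied in \cite{IS,MMZ}. None of these chains contains an impurity spin. Long-range Kondo models have been considered for inverse square interactions and a spin-$\frac12$ moment, for which exact ground states are known \cite{TW}.

In this paper we show that each model of \cite{ZGLG} is the zero-range member of a family of integrable Kondo models with a continuously variable range. Every electron then interacts with every impurity, and the parameters $s_a,s_b,c_a,c_b$ all remain free. We give a commuting transfer matrix for the whole family and prove that it tends to the transfer matrix of \cite{ZGLG}. Besides freezing, we use two known ideas. One is to take Dunkl operators as the inhomogeneities of a monodromy matrix \cite{BGHP,FLLS}. The other is Feigin's restriction of Dunkl operators to strata on which several coordinates coincide \cite{Feigin}; rational and trigonometric spin versions, and a reference for the scalar elliptic case, are given in \cite{FVV}. The new step is to represent each impurity by a cluster of particles sitting at a half-period, and to build on the frozen system a set of inhomogeneities that is compatible with both boundaries.

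Section II sets up the boundary transfer matrix with operator-valued inhomogeneities. Section III introduces the Hamiltonian and proves its integrability. Section IV treats the nearest-neighbour limit and the eigenvalues of the transfer matrix. Two computations are deferred to appendices.

\section{Boundary transfer matrix with operator-valued inhomogeneities}

Each site is empty or holds one electron of spin $\uparrow$ or $\downarrow$. We write $c_{js}$, $n_j$ and $\bS_j$ for the projected annihilation, number and spin operators, and treat two cases together by means of a sign $\eta$. For $\eta=-1$, the supersymmetric case, the electrons are fermions. For $\eta=+1$, the $su(3)$ case, we take them to be hard-core bosons. A Jordan--Wigner transformation turns these into fermions; it leaves nearest-neighbour terms unchanged and attaches a sign string to longer hops. Put
\begin{equation}
\sigma_{ij}=\eta\sum_s(c^\dagger_{is}c_{js}+{\rm H.c.})+2\,\bS_i\cdot\bS_j+\tfrac12n_in_j+\eta(1-n_i)(1-n_j),\qquad K_j=2n_j-1 .
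\label{sigma}
\end{equation}
Then $\sigma_{ij}$ is $\eta$ times the (graded) permutation. Let $\tr$ denote $\eta$ times the (super)trace over one site, so that
\[
\tr_0\sigma_{0j}=1,\qquad d:=\tr 1=2+\eta,\qquad d':=\tr K=2-\eta .
\]
If $\cU_0$ is an even operator acting on the auxiliary site $0$ and on sites other than $j$, then
\begin{equation}
\sigma_{0j}\cU_0=\cU_j\sigma_{0j},\qquad \tr_0(\cU_0\sigma_{0j})=\tr_0(\sigma_{0j}\cU_0)=\cU_j .
\label{rules}
\end{equation}

Let $\cV$ be the state space of $N$ sites. With two constants $G_a,G_b$, define
\[
R_{0j}(u)=u-\sigma_{0j},\qquad K_-(u)=G_a-2uK_0,\qquad K_+(u)=G_b-d'+(d-2u)K_0 ,
\]
\begin{equation}
\tau(u;z)=\tr_0\big[K_+(u)R_{0N}(u-z_N)\cdots R_{01}(u-z_1)K_-(u)R_{01}(u+z_1)\cdots R_{0N}(u+z_N)\big].
\label{tau}
\end{equation}
Here $K_\pm$ are the standard diagonal solutions of the reflection equation and its dual, with crossing parameter $d$. Hence \cite{Skl,BGZZ}
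\begin{equation}
[\tau(u;z),\tau(v;z)]=0\qquad\text{for all } z\in{\mathbb C}^N .
\label{comm}
\end{equation}

Let $W$ be the group of signed permutations of the basis $e_1,\dots,e_N$ of ${\mathbb C}^N$. Its positive roots are $e_i$ (short) and $e_i\pm e_j$, $i>j$ (long), and $r_\alpha$ denotes the reflection in $\alpha$. We write $\alpha(x)=(\alpha,x)$ and $\alpha^\vee=2\alpha/(\alpha,\alpha)$. The group acts on $\cV$ by
\[
\sigma(r_{e_i-e_j})=\sigma_{ij},\qquad \sigma(r_{e_i})=K_i,\qquad \sigma(r_{e_i+e_j})=K_i\sigma_{ij}K_i .
\]
We single out $N+1$ roots $\beta_i$ and attach constants $h_i$ to them:
\[
\beta_0=e_1,\ h_0=G_a;\qquad \beta_i=e_{i+1}-e_i,\ h_i=1\quad(0<i<N);\qquad \beta_N=-e_N,\ h_N=G_b .
\]
Put $r_i=r_{\beta_i}$ and $\sigma_i=\sigma(r_i)$. The transfer matrix obeys the exchange relations
\begin{equation}
\tau(u;z)\big(\beta_i^\vee(z)\sigma_i-h_i\big)=\big(\beta_i^\vee(z)\sigma_i-h_i\big)\tau(u;r_iz),\qquad i=0,\dots,N .
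\label{exch}
\end{equation}
For $0<i<N$ this is the Yang--Baxter equation applied to both rows of (\ref{tau}), and for $i=0$ it is the reflection equation for $K_-$. For $i=N$, write $\tau=\tr_0[K_+R_{0N}(u-z_N)\,\cU_0R_{0N}(u+z_N)]$. By (\ref{rules}),
\[
\tau=(u^2-z_N^2)\tr_0(K_+\cU_0)-(u-z_N)(K_+\cU)_N-(u+z_N)(\cU K_+)_N+(\tr K_+)\,\cU_N .
\]
The first term, together with the part of $\cU_N$ that commutes with $K_N$, gives an operator that is even in $z_N$ and commutes with $K_N$. Since
\begin{equation}
\tr K_+-2u(G_b-d')=(d-2u)G_b,
\label{trK}
\end{equation}
the part $\cU'_N$ that anticommutes with $K_N$ contributes $(d-2u)(G_b+2z_NK_N)\,\cU'_N$. Both contributions satisfy (\ref{exch}).

Now suppose that a vector space $\cF$ carries commuting operators $\xi_1,\dots,\xi_N$ and involutions $\hat r_0,\dots,\hat r_N$ such that, with $\xi_v=\sum_iv_i\xi_i$,
\begin{equation}
\hat r_i\,\xi_v-\xi_{r_iv}\,\hat r_i=h_i\,(\beta_i,v),\qquad i=0,\dots,N .
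\label{hecke}
\end{equation}
As $\tau(u;z)$ is a polynomial in $z$, the operator $\tau(u;\xi)$ on $\cF\otimes\cV$ is well defined. By (\ref{comm}) it forms a commuting family. We claim that it preserves the subspace
\begin{equation}
\cN=\sum_{i=0}^N(\hat r_i-\sigma_i)(\cF\otimes\cV).
\label{N}
\end{equation}
Indeed, let $g(z)$ be a polynomial with values in ${\rm End}\,\cV$ and put $g'(z)=g(r_iz)$. Induction on the degree in (\ref{hecke}) gives $g(\xi)\hat r_i=\hat r_ig'(\xi)+h_i\big((g-g')/\beta_i^\vee\big)(\xi)$. Therefore
\[
g(\xi)(\hat r_i-\sigma_i)=(\hat r_i-\sigma_i)g'(\xi)+\Big(\frac{(\beta_i^\vee\sigma_i-h_i)g'-g(\beta_i^\vee\sigma_i-h_i)}{\beta_i^\vee}\Big)(\xi),
\]
and for $g=\tau$ the last term vanishes by (\ref{exch}). Thus $\tau(u;\xi)$ induces a commuting family on $(\cF\otimes\cV)/\cN$. The next section makes this quotient the Hilbert space of a Kondo chain.

\section{Integrable Kondo impurities in the $t$-$J$ model with variable range exchange}

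Fix $\omega>0$. Let $\Lambda=\omega{\mathbb Z}+2\pi i{\mathbb Z}$, with half-periods $\omega_0=0$, $\omega_1=\pi i$, $\omega_2=\omega/2$, $\omega_3=\omega/2+\pi i$. We use
\[
\wp(x)=\sum_{n\in{\mathbb Z}}\frac1{4\sinh^2\frac12(x+n\omega)},
\]
which is the Weierstrass function of $\Lambda$ up to an additive constant. To each half-period $\omega_\nu$ we attach one of the following:
\begin{itemize}
\item a local moment $\bS^{(\nu)}$ of spin $s_\nu\geq\frac12$, in which case we set $\gamma_\nu=1$;
\item a scalar potential of arbitrary strength $\gamma_\nu$, in which case we set $s_\nu=0$ and $\bS^{(\nu)}=0$.
\end{itemize}
The conduction electrons live on $L$ sites at positions $X_1,\dots,X_L$, with the Hamiltonian
\begin{align}
H={}&\sum_{i<j}\big[\wp(X_i-X_j)\,\sigma_{ij}+\wp(X_i+X_j)\,K_i\sigma_{ij}K_i\big]
+\sum_{j,\nu}\wp(X_j-\omega_\nu)\big(4\,\bS_j\cdot\bS^{(\nu)}+\gamma_\nu n_j\big)\nonumber\\
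&+4\sum_{\nu<\nu'}\wp(\omega_\nu-\omega_{\nu'})\,\bS^{(\nu)}\cdot\bS^{(\nu')} .
\label{H}
\end{align}
The operator $K_i\sigma_{ij}K_i$ is (\ref{sigma}) with the sign of the hopping reversed; it couples a site to the mirror image of another. For real $X_j$ and $\gamma_\nu$, $H$ is Hermitian. The positions are required to be an equilibrium of
\begin{equation}
U=\sum_{i<j}\big[\wp(X_i-X_j)+\wp(X_i+X_j)\big]+\frac12\sum_{j,\nu}(\gamma_\nu+2s_\nu)^2\,\wp(X_j-\omega_\nu),
\label{U}
\end{equation}
which is the potential of Inozemtsev's $BC_L$ particle system \cite{Ino89}. Our first result is the following.

\medskip\noindent{\bf (A)} {\it Let $X$ be a critical point of $U$ such that $X_i\pm X_j$ $(i\ne j)$ and $2X_j$ lie outside $\Lambda$. Then the operator $T(u)$ defined by (\ref{T}) below is a polynomial in $u$, conserves the total spin and the electron number, and satisfies
\begin{equation}
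[T(u),T(v)]=0,\qquad [H,T(u)]=0 .
\label{main}
\end{equation}}

We represent the impurity at $\omega_\nu$ by a cluster of $k_\nu=2s_\nu$ extra sites. Set
\[
N=L+\sum_\nu k_\nu,\qquad g_\nu=\gamma_\nu-k_\nu,\qquad G_a=g_0+g_1,\qquad G_b=g_2+g_3 .
\]
Let $p^0\in{\mathbb C}^N$ have, in this order, $k_0$ coordinates $\omega_0$, then $k_1$ coordinates $\omega_1$, then $X_1,\dots,X_L$, then $k_2$ coordinates $\omega_2$ and $k_3$ coordinates $\omega_3$. The stabilizer $W'$ of $p^0$ modulo $\Lambda^N$ consists of the signed permutations within the clusters. The projector $\Pi=|W'|^{-1}\sum_{w\in W'}\sigma(w)$ fills every cluster site with an electron and symmetrizes the spins within each cluster. So $\Pi\cV$ is the Hilbert space of (\ref{H}). For a site $j$ outside cluster $\nu$,
\begin{equation}
\Pi\sum_{l\in{\rm cluster}\ \nu}\sigma_{jl}\,\Pi=\big(s_\nu n_j+2\,\bS_j\cdot\bS^{(\nu)}\big)\Pi .
\label{proj}
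\end{equation}

Let $\cO=Wp^0+\Lambda^N$. We take for $\cF$ the space of functions $F(p,\lambda)$, with $p\in\cO$, that are holomorphic germs at $\lambda=0\in{\mathbb C}^N$ and satisfy
\begin{equation}
F(p+\omega e_j,\lambda)=e^{\lambda_j}F(p,\lambda),\qquad F(p+2\pi ie_j,\lambda)=F(p,\lambda).
\label{bloch}
\end{equation}
The reflection $r_\alpha$ acts on $p$ only, while $\hat w$ acts on both arguments:
\[
(r_\alpha F)(p,\lambda)=F(r_\alpha p,\lambda),\qquad (\hat wF)(p,\lambda)=F(w^{-1}p,w^{-1}\lambda).
\]
We put $\hat r_i=\hat r_{\beta_i}$ for $i<N$, and $\hat r_N=e^{-\lambda_N}\hat r_{e_N}$.

Let $\phi(\mu,x)=\theta'(0)\theta(x+\mu)/\big(\theta(x)\theta(\mu)\big)$ be the Kronecker function, where
\[
\theta(x)=\sinh\tfrac x2\prod_{n\geq1}(1-e^{x-n\omega})(1-e^{-x-n\omega}).
\]
It is $2\pi i$-periodic in $x$, and it satisfies
\begin{equation}
\begin{gathered}
\phi(\mu,x+\omega)=e^\mu\phi(\mu,x),\qquad \phi(-\mu,-x)=-\phi(\mu,x),\\
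\phi(\mu,x)\phi(\mu,-x)=\wp(\mu)-\wp(x),\qquad \partial_x\phi(\mu,x)\big|_{\mu=0}=-\wp(x).
\end{gathered}
\label{phi}
\end{equation}
For long and short roots respectively, define
\begin{align*}
\phi_\alpha&=\phi(\alpha(\lambda),\alpha(x)),&\chi_\alpha&=\frac1{e^{\alpha(\lambda)}-1},\\
\phi_{e_i}&=\sum_{\nu=0,1}g_\nu\phi(2\lambda_i,x_i-\omega_\nu)+e^{\lambda_i}\sum_{\nu=2,3}g_\nu\phi(2\lambda_i,x_i-\omega_\nu),&
\chi_{e_i}&=\frac{G_a+G_be^{\lambda_i}}{e^{2\lambda_i}-1}.
\end{align*}
Each $\phi_\alpha$ changes sign under $(\lambda,x)\to(-\lambda,-x)$. Let $\phi'_\alpha$ be its derivative with respect to $\alpha(x)$. We write $[\phi_\alpha]$ for the value at $x=p$; if $p$ is a pole, this means the constant term of the Laurent series in $\alpha(x-p)$. The same convention applies to $[\phi'_\alpha]$. Consider
\begin{equation}
Y_i=\sum_{\alpha>0}\alpha_i\,[\phi_\alpha]\,r_\alpha,\qquad M=\sum_{\alpha>0}(\alpha,\alpha)\,[\phi'_\alpha]\,r_\alpha ,
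\label{YM}
\end{equation}
where $\alpha_i=(\alpha,e_i)$. These operators preserve (\ref{bloch}) and commute with functions of $\lambda$. They satisfy $\hat wY_v\hat w^{-1}=Y_{wv}$ and $\hat wM\hat w^{-1}=M$. The coefficients of $M$ are holomorphic at $\lambda=0$, but those of $Y_i$ have poles there. In Appendix A we prove that, when $X$ is a critical point of $U$,
\begin{equation}
[Y_i,Y_j]=0,\qquad [M,Y_i]=0 .
\label{lax}
\end{equation}

The required inhomogeneities are
\begin{equation}
\xi_i=Y_i-B_i,\qquad B_i=\sum_{\alpha>0}\alpha_i\,\chi_\alpha\,\hat r_\alpha .
\label{xi}
\end{equation}
We check three properties.

First, $\xi_i$ acts on $\cF$. We have
\begin{equation}
\xi_iF=\sum_{\alpha>0}\alpha_i\Big\{([\phi_\alpha]-\chi_\alpha)\,r_\alpha F+\chi_\alpha\,(r_\alpha-\hat r_\alpha)F\Big\}.
\label{xireg}
\end{equation}
Near $\lambda=0$, both $[\phi_\alpha]$ and $\chi_\alpha$ have only a simple pole along $\alpha(\lambda)=0$. Their residues agree: $1$ for long roots and $(G_a+G_b)/2$ for short ones. Moreover $(r_\alpha-\hat r_\alpha)F$ vanishes on $\alpha(\lambda)=0$. So (\ref{xireg}) is holomorphic. This way of cancelling the poles is modelled on \cite{EFMV}.

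Second, the $\xi_i$ commute. The commutator $[Y_i,\chi_\alpha\hat r_\alpha]$ equals $\alpha_i\chi_\alpha Y_{\alpha^\vee}\hat r_\alpha$, so $[Y_i,B_j]=[Y_j,B_i]$. The operators $\partial/\partial\lambda_i-B_i$ are the trigonometric Dunkl--Cherednik operators of type $BC_N$, and these commute for all values of the couplings \cite{CO}. The part of their commutator that is quadratic in the couplings gives $[B_i,B_j]=0$. Together with (\ref{lax}), this yields $[\xi_i,\xi_j]=0$.

Third, (\ref{hecke}) holds. For $i<N$, conjugation by $\hat r_i$ sends $Y_v$ to $Y_{r_iv}$, and it sends the terms of $B_v$ with $\alpha\ne\beta_i$ to the corresponding terms of $B_{r_iv}$. The remaining term gives (\ref{hecke}), because $\chi_{\beta_i}(\lambda)+\chi_{\beta_i}(-\lambda)=-h_i$. Conjugation by $\hat r_N$ exchanges $\chi_{e_N-e_j}\hat r_{e_N-e_j}$ with $-\chi_{e_N+e_j}\hat r_{e_N+e_j}$, so the same argument applies. Here the remaining term is handled by $e^{\lambda_N}\chi_{e_N}(\lambda)+e^{-\lambda_N}\chi_{e_N}(-\lambda)=G_b$.

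We now identify the quotient by $\cN$. Let $\delta\in\cF$ be supported on $p^0+\Lambda^N$, with $\delta(p^0,\lambda)=1$. Define
\[
\cE(F\otimes v)=\frac1{|W'|}\sum_{w\in W}F(wp^0,0)\,\sigma(w)^{-1}v .
\]
This map annihilates $\cN$, and $\cE(\delta\otimes v)=\Pi v$. Modulo $\cN$ we have $\hat wF\otimes v\equiv F\otimes\sigma(w)^{-1}v$. Since $\hat r_N\hat r_{e_N}=e^{-\lambda_N}$, we also have $e^{\lambda_j}F\otimes v\equiv F\otimes v$ for every $j$. Any $F$ is a linear combination of the functions $\hat w\delta$ plus a sum $\sum_j(e^{\lambda_j}-1)F_j$. Hence every element of $\cF\otimes\cV$ is congruent to some $\delta\otimes v$, and $\delta\otimes v\equiv\delta\otimes\Pi v$. It follows that $\cE$ is an isomorphism from $(\cF\otimes\cV)/\cN$ onto $\Pi\cV$. By Section II,
\begin{equation}
T(u)\,v=\cE\big(\tau(u;\xi)(\delta\otimes v)\big),\qquad v\in\Pi\cV,
\label{T}
\end{equation}
is a commuting family. It inherits spin and charge conservation from $\tau$. Its matrix elements are polynomials in $u$ and in finitely many Taylor coefficients of the functions $[\phi_\alpha]-\chi_\alpha$.

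Finally, $M$ commutes with $Y_i$, with $\hat w$ and with functions of $\lambda$. So it preserves $\cN$ and commutes with $\tau(u;\xi)$, and the operator it induces on $\Pi\cV$ commutes with $T(u)$. The reflections in $W'$ contribute only a constant to this operator. By (\ref{phi}), the other reflections give $-2$ times
\[
\Pi\Big[\sum_{\alpha\ {\rm long},\ r_\alpha\notin W'}\wp(\alpha(p^0))\,\sigma(r_\alpha)+\frac12\sum_{j=1}^L\sum_\nu g_\nu\,\wp(X_j-\omega_\nu)K_j\Big]\Pi ,
\]
where $j$ labels the conduction sites. The roots joining two conduction sites give the first sum in (\ref{H}). By (\ref{proj}), those joining site $j$ to cluster $\nu$ give $\wp(X_j-\omega_\nu)(k_\nu n_j+4\,\bS_j\cdot\bS^{(\nu)})$. The $K_j$ term changes $k_\nu$ into $k_\nu+g_\nu=\gamma_\nu$. The roots joining two clusters give the last sum in (\ref{H}), up to a constant. Thus $M$ induces $-2H+{\rm const}$, and (A) is proved.

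\section{The nearest-neighbour limit and the transfer matrix eigenvalues}

Let $L\geq2$. Take spins $s_a,s_b\geq\frac12$ and real numbers $c_a,c_b$. Put
\[
\gamma_a=2c_a-\eta,\qquad D_a=\tfrac14\big[\gamma_a^2-(2s_a+1)^2\big],
\]
and likewise for $b$. Thus $D_a=(c_a-s_a)(c_a+s_a+1)$ for $\eta=-1$, and $D_a=(c_a+s_a)(c_a-s_a-1)$ for $\eta=+1$. We assume $D_aD_b\ne0$, as is needed for finite couplings. The Hamiltonians of \cite{ZGLG} are
\begin{align}
H_0={}&\sum_{j=1}^{L-1}\Big[-\sum_s(c^\dagger_{js}c_{j+1\,s}+{\rm H.c.})-2\eta\,\bS_j\cdot\bS_{j+1}-\big(1+\tfrac\eta2\big)n_jn_{j+1}\Big]\nonumber\\
&+J_a\bS_1\cdot\bS_a+V_an_1+J_b\bS_L\cdot\bS_b+V_bn_L,\qquad
J_a=\frac{2\eta}{D_a},\quad V_a=-1+\frac{\eta(1-\gamma_a)}{2D_a},
\label{H0}
\end{align}
with $J_b,V_b$ defined in the same way.\footnote{For $\eta=+1$ the arXiv version of \cite{ZGLG} prints the potential with the opposite overall sign. The value in (\ref{H0}) is the one that follows from their matrix $K_-$.} Their transfer matrix is, up to a scalar factor,
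\begin{equation}
\tau_0(u)=\tr_0\big[\cK_+(u)R_{0L}(u)\cdots R_{01}(u)\,\cK_-(u)R_{01}(u)\cdots R_{0L}(u)\big],
\label{tau0}
\end{equation}
where, with $C_a=(1+\gamma_a)/2$ and $u'=u-(1+\eta)/2$,
\begin{align}
\cK_-(u)&=n_0\,\frac{C_a+2\,\bS_0\cdot\bS_a-u}{C_a+2\,\bS_0\cdot\bS_a+u}+1-n_0,\label{Km}\\
\cK_+(u)&=n_0\,\frac{c_b^2-u'^2-s_b(s_b+1)+2(2u'-1)\,\bS_0\cdot\bS_b}{(c_b+u'+s_b)(c_b+u'-s_b-1)}+1-n_0 .\label{Kp}
\end{align}
For $\eta=-1$ these are exactly the non-c-number matrices of \cite{ZGLG}. For $\eta=+1$ they are the ungraded form of those matrices, with $u\to-u$.

We specialize (\ref{H}) as follows. If $D_a<0$, put the moment $\bS_a$ at $\omega_0$ and a scalar potential $\gamma_a$ at $\omega_1$. If $D_a>0$, interchange the two. Place $\bS_b$ and $\gamma_b$ at $\omega_2,\omega_3$ by the same rule.

\medskip\noindent{\bf (B)} {\it For every $\omega>0$, $U$ has exactly one critical point with $0<X_1<\dots<X_L<\omega/2$, and this point is analytic in $\omega$. Let $t=\big(4|D_aD_b|e^{-\omega/2}\big)^{1/(L+1)}$. As $\omega\to\infty$,
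\begin{equation}
-\frac\eta t\,H\longrightarrow H_0+2\sum_jn_j-(L-1),\qquad T(u)\longrightarrow\varrho(u)\,\tau_0(u),
\label{limit}
\end{equation}
where $\varrho(u)$ is a non-zero scalar polynomial.}\medskip

We begin with the positions. For $0<{\rm Re}\,x<\omega$,
\[
\wp(x)=\sum_{m\geq1}\frac{m\,(e^{-mx}+e^{-m(\omega-x)})}{1-e^{-m\omega}},
\]
and a shift by $\pi i$ multiplies the $m$-th term by $(-1)^m$. Our placement puts the larger coupling $(\gamma_\nu+2s_\nu)^2$ of each pair on the real axis. So on the stated simplex $U$ is a sum of exponentials with positive coefficients. Its Hessian is positive definite and it diverges at the boundary. This gives existence, uniqueness and analyticity of the critical point.

Write $e^{-X_j}=t^je^{-\epsilon_j}/(2|D_a|)$. Uniformly for bounded $\epsilon$,
\[
U/t\longrightarrow e^{-\epsilon_1}+\sum_{j=1}^{L-1}e^{\epsilon_j-\epsilon_{j+1}}+e^{\epsilon_L}.
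\]
The limit is strictly convex, with its minimum at $\epsilon=0$. By convexity the minimizer of $U$ has $\epsilon\to0$. Hence
\[
e^{-(X_{j+1}-X_j)}\sim t,\qquad e^{-X_1}\sim\frac t{2|D_a|},\qquad e^{-(\omega/2-X_L)}\sim\frac t{2|D_b|}.
\]
All couplings in (\ref{H}) are therefore $O(t^2)$, except those of the nearest-neighbour bonds and of the two end sites to their own boundaries. For either sign of $D_a$ and $D_b$,
\[
\frac Ht\longrightarrow\sum_{j=1}^{L-1}\sigma_{j,j+1}-\frac{(1-\gamma_a)n_1+4\,\bS_1\cdot\bS_a}{2D_a}-\frac{(1-\gamma_b)n_L+4\,\bS_L\cdot\bS_b}{2D_b}.
\]
Inserting (\ref{sigma}) gives the first limit in (\ref{limit}). The same estimates show the meaning of $t$. In $-\eta H/t$ the hopping over $m$ sites is of order $t^{m-1}$, and the Kondo coupling of $\bS_a$ to site $j$ is asymptotically $J_at^{j-1}$.

For the transfer matrix we use Kronecker's series
\[
\phi(\mu,x)=\tfrac12\coth\tfrac\mu2+\tfrac12\coth\tfrac x2-2\sum_{m,n\geq1}e^{-mn\omega}\sinh(mx+n\mu),\qquad |{\rm Re}\,x|,|{\rm Re}\,\mu|<\omega .
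\]
Identify $\cF$ with a fixed space of tuples of germs, by evaluating at the points $wp^0$ for fixed representatives $w$ of $W/W'$. In (\ref{xireg}) only the multipliers $[\phi_\alpha]-\chi_\alpha$ then depend on $\omega$. They converge uniformly near $\lambda=0$ by the series above, used together with (\ref{phi}) when an argument has real part $\pm\omega$. So the $\xi_i$ have limits $\xi_i^\infty$, and $T(u)$ tends to (\ref{T}) with $\xi^\infty$ in place of $\xi$.

The function $\delta$ is a joint eigenvector of the $\xi_i^\infty$. To see this, consider the term $([\phi_\alpha]r_\alpha-\chi_\alpha\hat r_\alpha)\delta$ for each root. If $r_\alpha\notin W'$, it is supported on $r_\alpha p^0+\Lambda^N$. Its value at $r_\alpha p^0$ is $\phi_\alpha(\lambda,r_\alpha p^0)-\chi_\alpha(\lambda)$, which tends to zero by the series. If $r_\alpha\in W'$, the term is a multiple of $\delta$. With $\mu=\alpha(\lambda)$, the limiting multiples are:
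\begin{align*}
&\text{cluster $a$, long root:}&&\tfrac12\coth\tfrac\mu2-\chi_\alpha=\tfrac12,\\
&\text{cluster $a$, short root:}&&\tfrac12G_a\coth\mu+\frac{G_be^\mu}{e^{2\mu}-1}-\chi_\alpha=\tfrac12G_a,\\
&\text{cluster $b$, }\alpha=e_i-e_j:&&\tfrac12\coth\tfrac\mu2-\chi_\alpha=\tfrac12,\\
&\text{cluster $b$, }\alpha=e_i+e_j:&&\tfrac12\coth\tfrac\mu2-e^\mu\chi_\alpha=-\tfrac12,\\
&\text{cluster $b$, short root:}&&\tfrac12G_b\coth\mu+\frac{G_ae^\mu}{e^{2\mu}-1}-e^\mu\chi_\alpha=-\tfrac12G_b .
\end{align*}
Summing with the weights $\alpha_i$ gives $\xi_i^\infty\delta=z_i^0\delta$. Here $z^0_i=0$ on the conduction sites, and
\begin{equation}
z^0_m=\tfrac12G_a+m-1\quad(1\leq m\leq2s_a),\qquad z^0_{N+1-m}=-\big(\tfrac12G_b+m-1\big)\quad(1\leq m\leq2s_b).
\label{strings}
\end{equation}
Consequently $T(u)\to\Pi\,\tau(u;z^0)\,\Pi$. In Appendix B we show that the two strings (\ref{strings}) fuse $K_\mp$ into the matrices $\cK_\mp$, up to scalar factors. This completes the proof of (B).

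Result (B) shows that $T(u)$ is as large a source of conserved quantities as $\tau_0(u)$. Take any finite set of polynomials in $H/t$ and the coefficients of $T(u)$ whose limits are linearly independent. Some minor of their matrix elements is then an analytic function of $\omega$ with a non-zero limit. Hence these charges are independent for all large $\omega$, and indeed for all $\omega>0$ outside a discrete set.

We close this section with a statement on the eigenvalues at finite range. It holds for every model covered by (A).

\medskip\noindent{\bf (C)} {\it For each joint eigenvalue $\Theta(u)$ of $T(u)$ there is a point $z\in{\mathbb C}^N$ such that $\Theta(u)$ is a joint eigenvalue of the inhomogeneous transfer matrix $\tau(u;z)$ with c-number boundaries.}\medskip

A scalar $W$-invariant polynomial in $z$ satisfies (\ref{exch}). So the $W$-invariant polynomials in $\xi$ also act on $\Pi\cV$, and they commute with $T(u)$. Choose a common left eigenvector of these operators and of $T(u)$, with eigenvalue $\Theta(u)$. Pull it back by $\cE$ to a functional $\ell$ on $\cF\otimes\cV$. As $g$ runs over the scalar polynomials, the functionals $\ell\circ g(\xi)$ span a finite-dimensional space, because ${\mathbb C}[z]$ is a finite module over its invariants. Every element $\ell'$ of this space satisfies $\ell'\circ\tau(u;\xi)=\Theta(u)\ell'$. Take for $\ell'$ a joint eigenvector of the $\xi_i$, with eigenvalues $z_i$. Then $\ell'\circ(1\otimes\tau(u;z))=\Theta(u)\ell'$, which proves (C).

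The matrix $\tau(u;z)$ is of the kind treated by the nested algebraic Bethe ansatz \cite{GR}. The point $z$ may depend on the state, however, and we have not found closed equations for it.

\section{Conclusion}

We have constructed $t$-$J$ Hamiltonians with elliptic hopping, exchange and Kondo couplings, containing up to four local moments of arbitrary spin, and have given a commuting transfer matrix for them. With two moments they form a one-parameter deformation of each model of \cite{ZGLG}. Both the Hamiltonian and the transfer matrix of that work are recovered as the range goes to zero. The sector $n_j=1$ gives Kondo impurities in an open Inozemtsev spin chain.

The construction also gives a meaning to the form of the couplings (\ref{H0}). The denominator $D_a$ measures the difference between two boundary forces, one exerted by the impurity and one by the scalar potential. This difference fixes how far the first site lies from the boundary. The Kondo coupling changes sign when the impurity and the potential exchange half-periods.

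The price of the deformation is that the sites are the equilibrium positions of (\ref{U}) and are in general not equally spaced. Our treatment also falls short of \cite{ZGLG} in one respect. At finite range we have established integrability and the reduction (C), but we have not obtained a closed set of Bethe equations or a formula for the energy. These would be the starting point for determining how the Kondo scale depends on the range of the interaction.

\appendix
\section{Derivation of the commutation relations (\ref{lax})}

For generic $\lambda$, consider the elliptic Dunkl operators \cite{BFV,EM,Ch19}
\[
y_i=\hbar\,\partial_i+\sum_{\alpha>0}\alpha_i\,\phi_\alpha(\lambda,x)\,r_\alpha ,
\]
acting on functions of $x\in{\mathbb C}^N$ that obey (\ref{bloch}). For the moment the $g_\nu$ are arbitrary. These operators commute, and
\begin{equation}
\sum_iy_i^2=\hbar^2\sum_i\partial_i^2+\sum_{\alpha>0}(\alpha,\alpha)\big(\hbar\,\phi'_\alpha\,r_\alpha+\phi_\alpha(x)\phi_\alpha(r_\alpha x)\big).
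\label{square}
\end{equation}
Since conventions vary, we recall the proof. Direct expansion accounts for all terms except
\[
\sum_{\alpha\ne\beta}b(\alpha,\beta)\,\phi_\alpha(x)\phi_\beta(r_\alpha x)\,r_\alpha r_\beta ,
\]
where $b(\alpha,\beta)=\alpha_i\beta_j-\alpha_j\beta_i$ for the commutator and $b(\alpha,\beta)=(\alpha,\beta)$ for (\ref{square}). Fix $w=r_\alpha r_\beta\ne1$. A pole of $\phi_\alpha(x)$ enters the coefficient of $w$ only through the two pairs $(\alpha,\beta)$ and $(\beta,\pm r_\beta\alpha)$. The residues of the two products of functions agree by (\ref{phi}), while $b(\beta,r_\beta\alpha)=-b(\alpha,\beta)$. So the coefficient of $w$ is entire. It is $2\pi i$-periodic and has non-trivial constant multipliers under shifts by $\omega$, and therefore it vanishes.

For long roots, $\phi_\alpha(x)\phi_\alpha(r_\alpha x)=\wp(\alpha(\lambda))-\wp(\alpha(x))$. For $\alpha=e_i$ this product is an even elliptic function of $x_i$. Comparing its poles shows that it equals $-\sum_\nu g_\nu^2\wp(x_i-\omega_\nu)$ plus a function of $\lambda_i$.

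We now restrict to the clusters, adapting the method of \cite{Feigin}. We work on small disjoint neighbourhoods of the points $p\in\cO$, permuted by $W$ and $\Lambda^N$. Near $p$, call an index $i$ inner if $2p_i\in\Lambda$ and outer otherwise. For inner $i$ put $\zeta_i=x_i-p_i$. Let $\Phi_p$ be the set of positive roots with $r_\alpha p\in p+\Lambda^N$. For $\alpha\in\Phi_p$, (\ref{bloch}) and (\ref{phi}) give
\[
\phi_\alpha r_\alpha=\Big(\frac{m_\alpha}{\alpha(\zeta)}+\text{holomorphic}\Big)r^p_\alpha .
\]
Here $r_\alpha^p$ reflects the variables $\zeta$. The residue is $m_\alpha=1$ for long roots and $m_\alpha=g_\nu$ for the short roots of cluster $\nu$.

The one-form $\sum_iA_i\,dx_i=\sum_{\alpha\in\Phi_p}m_\alpha\,d\log\alpha(\zeta)$ is closed and invariant under $W$ and $\Lambda^N$. So the operators $\tilde y_i=y_i-A_i$ still commute, and they satisfy (\ref{square}) with $\hbar\partial_i$ replaced by $\hbar\partial_i-A_i$. For outer $i$, the coefficients of $\tilde y_i$ are holomorphic. For inner $i$, $\tilde y_i$ is the rational Dunkl operator
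\[
\nabla_i=\hbar\,\partial_i+\sum_{\alpha\in\Phi_p}\alpha_i\,m_\alpha\,\frac{r^p_\alpha-1}{\alpha(\zeta)}
\]
plus reflections with holomorphic coefficients. The operator $\nabla_i$ lowers the degree in $\zeta$ by one. For $i$ in cluster $\nu$,
\[
\nabla_i\zeta_j=\delta_{ij}\big(\hbar-2(k_\nu-1)-2g_\nu\big).
\]
We therefore choose
\[
g_\nu=1-k_\nu+\tfrac12\hbar\quad(k_\nu>0),\qquad g_\nu=\gamma_\nu\quad(k_\nu=0).
\]
At $\hbar=0$ these are the values used in Section III. With this choice, $\nabla_iF$ vanishes on the set $Z=\{\zeta=0\}$ for every holomorphic $F$. Hence $\tilde y_iF|_Z$ depends only on $F|_Z$, and the $\tilde y_i$ define commuting operators on $Z$:
\begin{equation}
\tilde y_i|_Z=\hbar\,\partial_i+Y_i+\hbar\,Y_i' .
\label{yZ}
\end{equation}
The derivative is present only for outer $i$. The operator $Y_i$ is (\ref{YM}) evaluated along $Z$, and $Y_i'$ contains no derivatives.

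Dunkl's formula \cite{Dunkl} reads
\[
\sum_{i\ \rm inner}\nabla_i^2=\sum_{i\ \rm inner}(\hbar\partial_i-A_i)^2-\sum_{\alpha\in\Phi_p}(\alpha,\alpha)\,\frac{m_\alpha(m_\alpha+\hbar r^p_\alpha)}{\alpha(\zeta)^2}.
\]
Subtracting it from $\sum_i\tilde y_i^2$ removes exactly the singular terms of (\ref{square}). Since $\nabla_i^2F$ vanishes on $Z$, we obtain
\begin{equation}
\sum_i\tilde y_i^2\big|_Z=-2U+\kappa(\lambda)+\hbar\,(M+U')+O(\hbar^2).
\label{HZ}
\end{equation}
Here $\kappa$ is independent of $x$, $U'$ is a scalar function invariant under $W$ and $\Lambda^N$, and $U$ is (\ref{U}) as a function of the outer coordinates. To verify the last point, note that an outer coordinate $x_j$ and cluster $\nu$ contribute $-(g_\nu^2+4k_\nu)\wp(x_j-\omega_\nu)$. At $\hbar=0$ we have $g_\nu^2+4k_\nu=(\gamma_\nu+k_\nu)^2$, both for $k_\nu=0$ and for $\gamma_\nu=1$.

The operators (\ref{yZ}) and (\ref{HZ}) are polynomials in $\hbar$ and commute for every $\hbar$. The order $\hbar^0$ of $[\tilde y_i,\tilde y_j]=0$ gives $[Y_i,Y_j]=0$. Invariant scalar functions commute with $Y_i$ and $Y_i'$. So the order $\hbar$ of $[\sum_j\tilde y_j^2,\tilde y_i]=0$ gives
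\[
[M,Y_i]=-2\,\partial_iU ,
\]
where the right-hand side is zero for inner $i$. Neither $M$ nor $Y_i$ contains derivatives, so both identities may be evaluated on $\cO$. There $\partial_iU=0$, which proves (\ref{lax}).

\section{Derivation of the non-c-number $K$-matrices by fusion}

Consider one cluster of $k=2s$ sites, taken in any order $l_1,\dots,l_k$. Let $P_k$ be its symmetrizer with respect to the $\sigma_{ll'}$, and let $\Omega=\sum_m\sigma_{0l_m}$. We have the fusion identity \cite{KRS}
\begin{equation}
P_k\,R_{0l_k}(w-k+1)\cdots R_{0l_2}(w-1)R_{0l_1}(w)=(w-1)\cdots(w-k+1)\,P_k\,(w-\Omega).
\label{fusion}
\end{equation}
It follows by induction from $P_k\sigma_{0l_k}\sigma_{0l_m}=P_k\sigma_{0l_k}$ for $m<k$. The operator $\Omega$ commutes with $P_k$, and on the range of $P_k$ it satisfies $(\Omega-k)(\Omega+1)=0$. By (\ref{proj}),
\[
\bar\Omega:=\Pi\Omega\Pi=n_0\,(s+2\,\bS_0\cdot\bS),
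\]
where $\bS$ is the spin of the cluster.

At the left end put $f=G_a/2=C_a-s_a$. By (\ref{strings}) and (\ref{fusion}), the cluster replaces $K_-$ by a scalar polynomial times
\[
\Pi\,(u-f-\Omega)\,K_-(u)\,(u+f+k-1-\Omega)\,\Pi .
\]
This operator conserves $n_0$. For $n_0=1$ all sites involved are occupied, so it equals
\[
2(f-u)(u-f-\bar\Omega)(u+f+k-1-\bar\Omega).
\]
For $n_0=0$ we have $\bar\Omega=0$ and $\Pi\Omega^2\Pi=k$, and the auxiliary site is occupied in the intermediate state. The operator then equals
\[
2(f+u)(u-f)(u+f+k-1)+2(f-u)k=2(u-f)(u+f+k)(u+f-1).
\]
For both eigenvalues $\bar\Omega=k$ and $\bar\Omega=-1$, the ratio of the two blocks is $(f+\bar\Omega-u)/(f+\bar\Omega+u)$. This is (\ref{Km}).

At the right end put $f=G_b/2=c_b-s_b+(1-\eta)/2$. Let $\cU_0$ stand for all the factors of (\ref{tau}) that lie between the two strings of cluster $b$. Up to a scalar polynomial, we must evaluate
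\[
\Pi\,\tr_0\big[K_+\,(u+f+k-1-\Omega)\,\cU_0\,(u-f-\Omega)\big]\,\Pi .
\]
The eigenvalues of $K_+$ are $\kappa_1=2(f+\eta-u)$ for $n_0=1$ and $\kappa_0=2(f-2+u)$ for $n_0=0$. By (\ref{rules}),
\[
\tr_0(K_+\sigma_{0l}\,\cU_0\,\sigma_{0l'})=\begin{cases}(\tr K_+)\,\cU_l,&l=l',\\ \cU_l\,(K_+)_{l'}\,\sigma_{ll'},&l\ne l'.\end{cases}
\]
Between the projectors, $(K_+)_{l'}\sigma_{ll'}$ becomes $\kappa_1$, and $\sum_l\cU_l$ becomes $\tr_0(\bar\Omega\,\cU_0)$. The expression is therefore $\tr_0(\tilde K\,\cU_0)$, with
\[
\tilde K=(u+f+k-1)(u-f)K_++\big[\tr K_++(k-1)\kappa_1-(2u+k-1)\kappa_1\big]\bar\Omega .
\]
By (\ref{trK}), the square bracket equals $2(2u-d)(u-f)$. After dividing by $2(u-f)$, the blocks of $\tilde K$ are
\begin{align*}
n_0=1:\quad&(u+f+k-1)(f+\eta-u)+(2u-d)\bar\Omega=c_b^2-u'^2-s_b(s_b+1)+2(2u'-1)\,\bS_0\cdot\bS_b,\\
n_0=0:\quad&(u+f+k-1)(u+f-2)=(c_b+u'+s_b)(c_b+u'-s_b-1).
\end{align*}
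Their ratio is (\ref{Kp}). Hence $\Pi\,\tau(u;z^0)\,\Pi=\varrho(u)\tau_0(u)$, where $\varrho$ is the product of the scalar factors removed along the way.

\end{document}
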